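\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}

\title{Classification of quadratic harnesses with $|1-\gamma|<2\sqrt{\sigma\tau}<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

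\begin{document}

\begin{abstract}
We determine all quadratic harnesses on $(0,\infty)$ with $|1-\gamma|<2\sqrt{\sigma\tau}<1$. In this range the Askey--Wilson parameter $q$ lies on the unit circle, and the processes typically have only finitely many moments. All of them are Markov. Depending on the two remaining parameters, either there is exactly one law, or the laws are in bijection with the probability measures on an explicit, possibly empty, closed subset of a circle.

The proof replaces martingale polynomials by an identity for rational functions of the process, which we derive from the first two conditional moments.
\end{abstract}

\maketitle

\section{Introduction}

Bryc, Matysiak and Weso{\l}owski \cite{BMW} showed that quadratic harnesses are described by five constants $\eta,\theta\in\RR$, $\sigma,\tau\ge0$ and $\gamma\le1+2\sqrt{\sigma\tau}$. The basic problem is to decide for which constants a process exists and whether it is unique. Processes have been constructed from the Askey--Wilson integral for $\gamma<1-2\sqrt{\sigma\tau}$ \cite{BW10}, from beta integrals for $\gamma=1-2\sqrt{\sigma\tau}$ \cite{Bbeta}, and by stitching for $\gamma=1+2\sqrt{\sigma\tau}$ \cite{BW12,BM}. Uniqueness in \cite{BMW} rests on martingale polynomials and needs all moments. Between the two boundaries this method breaks down. Szab{\l}owski \cite[Section 3]{Sz} observed that the coefficients of the recurrence change sign there, and asked whether this range contains non-Markov quadratic harnesses.

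This paper solves the existence and uniqueness problem between the two boundaries, for all $\eta,\theta$, when $\sigma\tau<1/4$. The answer is Theorem \ref{T}. We assume neither the Markov property nor moments beyond the second. The case $\sigma\tau\ge1/4$ is not covered.

\subsection{Quadratic harnesses}
For any process, let $\F_{s,u}$ be the $\sigma$-field generated by its values at times outside $(s,u)$.

\begin{definition}
A centered process $(Z_t)_{t>0}$ with $\E(Z_sZ_t)=\min\{s,t\}$ is a quadratic harness if for all $0<s<t<u$
\begin{align}
\E(Z_t|\F_{s,u})&=\frac{u-t}{u-s}Z_s+\frac{t-s}{u-s}Z_u,\label{ZL}\\
\Var(Z_t|\F_{s,u})&=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}\,
K\Big(\frac{Z_u-Z_s}{u-s},\frac{uZ_s-sZ_u}{u-s}\Big),\label{ZV}
\end{align}
where $K(\Delta,\widetilde\Delta)=1+\theta\Delta+\eta\widetilde\Delta+\tau\Delta^2+\sigma\widetilde\Delta^2-(1-\gamma)\Delta\widetilde\Delta$.
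\end{definition}

In \cite{BW12} the constants $\eta,\theta$ are called $\alpha,\beta$. By the law of a process we mean its finite-dimensional distributions.

\subsection{Trigonometric form}\label{S:trig}
Assume $|1-\gamma|<2r<1$, where $r=\sqrt{\sigma\tau}$. Define $T\in(0,\pi)$ and $\phi\in(0,\pi/2)$ by
$$\cos T=\frac{1-\gamma}{2r},\qquad \tan\phi=\frac{r\sin T}{1-r\cos T}.$$
Then $\sin\phi=r\sin(T+\phi)$, so $\sin(T+\phi)>2\sin\phi>\sin2\phi$. Hence
\begin{equation}\label{range}
\phi<\pi/6,\qquad T<\pi-3\phi.
\end{equation}
With $\eta_1=\eta/(2\sqrt\sigma)$ and $\theta_1=\theta/(2\sqrt\tau)$, put
\begin{equation}\label{data}
y=\frac{\eta_1+\theta_1\cos T}{\sin T},\quad y'=\frac{\theta_1+\eta_1\cos T}{\sin T},\quad
c=\frac{\eta_1^2+\theta_1^2+2\eta_1\theta_1\cos T}{\sin^2T}-1.
\end{equation}
We use a projective change of time, of the kind considered in \cite{BWbr}:
\begin{equation}\label{ZY}
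Y_t=\sqrt\sigma\sin(T-t)\,Z_{t^*}+\frac{y\sin(T-t)+y'\sin t}{\sin T},\qquad t^*=\sqrt{\frac\tau\sigma}\,\frac{\sin t}{\sin(T-t)},
\end{equation}
with $Y_0=y$ and $Y_T=y'$. Let $\ell_{s,u}$ be the linear combination of $\sin$ and $\cos$ that equals $Y_s$ at $s$ and $Y_u$ at $u$. Write
$$\Psi_h(x,x')=x^2+x'^2-2xx'\cos h-c\sin^2h.$$

\begin{definition}
Let $\phi,T>0$ satisfy \eqref{range} and let $c,y,y'\in\RR$. A \emph{bridge} from $y$ to $y'$ is a process $(Y_t)_{0\le t\le T}$ with finite fourth moments, $Y_0=y$ and $Y_T=y'$, such that for $0\le s<t<u\le T$
\begin{equation}\label{B}
\E(Y_t|\F_{s,u})=\ell_{s,u}(t),\quad
\Var(Y_t|\F_{s,u})=\frac{\sin\phi\sin(t-s)\sin(u-t)}{\sin(u-s+\phi)}\,\frac{\Psi_{u-s}(Y_s,Y_u)}{\sin^2(u-s)}.
\end{equation}
\end{definition}

The last fraction is the squared amplitude of $\ell_{s,u}$ minus $c$. If $c\ne0$ we divide $Y,y,y'$ by $\sqrt{|c|}$, so that $c\in\{-1,0,1\}$. When $c=1$ we identify a real number $\cos w$ with its \emph{angle}
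$$w\in\cW=i\RR_+\cup[0,\pi]\cup(\pi-i\RR_+),\qquad \RR_+=(0,\infty).$$
The angles of $y,y'$ are denoted by $\alpha,\alpha'$, and their real parts by $a,a'$.

In Section \ref{S:cond} we identify quadratic harnesses with bridges and prove the rational identity. Section \ref{S:int} evaluates the integrals from which bridges are built in Section \ref{S:ex}. The classification is stated in Section \ref{S:main} and proved in Section \ref{S:proof}.

\section{Conditional moments of bridges}\label{S:cond}

\begin{proposition}\label{P:equiv}
Let $|1-\gamma|<2\sqrt{\sigma\tau}<1$. Then $(Z_t)$ is a quadratic harness if and only if \eqref{ZY} is a bridge with constants \eqref{data}. Moreover, $\Psi_T(y,y')>0$.
\end{proposition}
\begin{proof}
The squared amplitude of $A\sin(T-t)+B\sin t$ is $A^2+B^2-2AB\cos T$. So \eqref{ZY} maps the line $\widetilde\Delta+\Delta t^*$ to a sinusoid with squared amplitude $K(\Delta,\widetilde\Delta)+c$. In particular, $\Psi_T(y,y')=\sin^2T$. Also,
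\begin{gather*}
u^*-t^*=\sqrt{\frac\tau\sigma}\,\frac{\sin T\sin(u-t)}{\sin(T-u)\sin(T-t)},\\
u^*(1+\sigma s^*)+\tau-\gamma s^*=\frac{\tau\sin^2T\sin(u-s+\phi)}{\sin\phi\sin(T-u)\sin(T-s)}.
\end{gather*}
Thus \eqref{ZL}--\eqref{ZV} are equivalent to \eqref{B} for $s>0$, $u<T$. The cases $s=0$ and $u=T$ follow because $Z_s\to0$ and $Z_u/u\to0$ in $L^2$. Conversely, these cases give the mean and the covariance of $Z$.

It remains to show that $Z$ has fourth moments. The bound in \cite{Bint} requires a smaller $r$, so we argue directly. After scaling, $\sigma=\tau=r$. For $0<\rho<1$ let $U=Z_\rho/\sqrt\rho$ and $V=\sqrt\rho Z_{1/\rho}$. The limiting cases above give
$$\E(V|U)=\rho U,\qquad \Var(V|U)=\frac{1-\rho^2}{1+r\rho}\big(1+\eta\sqrt\rho\,U+r\rho U^2\big),$$
and the same with $U,V$ exchanged and $\theta$ in place of $\eta$. Since $2r/(1+r)<2/3$, we can choose $\rho$ near $1$, $\lambda<2/3$ and $C$ so that $\E((U-V)^2|U)\le(1-\rho)(\lambda U^2+C)$, and likewise given $V$.

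Let $g(x)=\min\{x^2,n\}$. From $|g(u)-g(v)|(u^2+v^2)\le|u^2-v^2|(g(u)+g(v))$ we get
\begin{align*}
2(u-v)(ug(u)-vg(v))&=(u-v)^2(g(u)+g(v))+(u^2-v^2)(g(u)-g(v))\\
&\le3(u-v)^2(g(u)+g(v)).
\end{align*}
Taking expectations, $J=\E(U^2g(U)+V^2g(V))$ satisfies $2J\le3\lambda J+6C$. Letting $n\to\infty$ gives $U,V\in L^4$. Every $Z_t$ is a multiple of a conditional expectation of $U$ or of $V$.
\end{proof}

From now on $(Y_t)$ is any bridge. The next lemma is a form of the $q$-commutation equation of \cite{BMW} that uses only four moments. It is modelled on the matrix ansatz of \cite{DEHP}, whose link with quadratic harnesses is due to \cite{BW17}.

For non-commuting variables $\mathsf x,\mathsf y$ put
$$\sY_t=\mathsf x\cos t+\mathsf y\sin t,\qquad \sC=\mathsf y\mathsf x-\mathsf x\mathsf y,\qquad \sR=\mathsf x^2+\mathsf y^2-c-\sC\cot\phi.$$
Both $\sC$ and $\sR$ are invariant under rotations of $(\mathsf x,\mathsf y)$. So the following identities are checked by expanding them at $t=0$:
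\begin{gather}
\sY_{t+\phi}\sY_{t-\phi}=\sY_t^2-c\sin^2\phi-\sR\sin^2\phi,\label{a1}\\
\sY_t^2-2\cos h\,\sY_t\sY_{t+h}+\sY_{t+h}^2-c\sin^2h=\frac{\sin h\sin(h+\phi)}{\sin\phi}\,\sC+\sR\sin^2h,\label{a2}\\
\sY_{t+\phi}\sC-\sC\sY_{t-\phi}=(\sR\sY_t-\sY_t\sR)\sin\phi.\label{a3}
\end{gather}
For the exclusion process, a relation like \eqref{a3} was noticed in \cite{U}.

Given $n\le4$ and non-overlapping intervals $I_1,\dots,I_n\subset[s,u]$, listed from left to right, define
$$\langle\sY_{t_1}\cdots\sY_{t_n}\rangle_{s,u}=\E\big(\ell_{I_1}(t_1)\cdots\ell_{I_n}(t_n)\big|\F_{s,u}\big),\qquad t_1,\dots,t_n\in\RR,$$
and extend linearly to polynomials of degree at most four.

\begin{lemma}\label{L:words}
This expression does not depend on the intervals. For polynomials $P,P'$ such that the total degree is at most four,
$$\langle\sY_sP\rangle_{s,u}=Y_s\langle P\rangle_{s,u},\qquad\langle P\sY_u\rangle_{s,u}=\langle P\rangle_{s,u}Y_u,\qquad\langle P\sR P'\rangle_{s,u}=0.$$
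\end{lemma}
\begin{proof}
If $I\subset[s',u']$ then $\E(\ell_I|\F_{s',u'})=\ell_{s',u'}$. So any one interval may be moved within the gap between its neighbors, and such moves connect all configurations. The first two identities follow by letting $I_1$ start at $s$, or $I_n$ end at $u$.

For the third, assign to $\sR$ adjacent intervals $[s',t']$ and $[t',u']$. With $\ell=\ell_{s',u'}$ and $\xi=Y_{t'}-\ell(t')$, their sinusoids are
$$\ell_1=\ell+\xi\,\frac{\sin(\cdot-s')}{\sin(t'-s')},\qquad\ell_2=\ell+\xi\,\frac{\sin(u'-\cdot)}{\sin(u'-t')}.$$
Let $A$ be the amplitude of $\ell$. Given $\F_{s',u'}$, the mean of $\ell_1(s')\ell_2(s')-\ell_1(s'+\phi)\ell_2(s'-\phi)$ is
$$A^2\sin^2\phi-\frac{\sin\phi\sin(u'-s'+\phi)}{\sin(t'-s')\sin(u'-t')}\,\E(\xi^2|\F_{s',u'})=c\sin^2\phi.$$
Now use \eqref{a1}.
\end{proof}

Put
$$M_h(x,x')=\frac{\sin\phi\,\Psi_h(x,x')}{\sin h\sin(h+\phi)},\qquad M_{s,u}=M_{u-s}(Y_s,Y_u).$$
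By \eqref{B}, $M_{s,u}\ge0$, and by \eqref{a2}, $\langle\sC\rangle_{s,u}=M_{s,u}$. To compute $\langle\sC^2\rangle_{s,u}$, apply \eqref{a2} with $t=s$ and $h=u-s+2\phi$ to the first factor, and use \eqref{a3} to replace $\sY_{u+2\phi}\sC$ by $\sC\sY_u$. For $s<t<u$ this gives
\begin{equation}\label{MM}
\E(M_{s,t}|\F_{s,u})=M_{s,u},\qquad\E(M_{s,t}M_{t,u}|\F_{s,u})=M_{u-s+2\phi}(Y_s,Y_u)\,M_{s,u}.
\end{equation}

For \emph{data} $(t,b,y,y')$ with $t,b>0$ and $T=t+b<\pi-3\phi$, define a linear functional $L$ on quadratic polynomials by
$$L(1)=1,\qquad L(x)=\frac{y\sin b+y'\sin t}{\sin T},\qquad L(M_t(y,\cdot))=M_T(y,y').$$
Its mean and variance are those in \eqref{B} with $s=0$, $u=T$. Indeed, $\Psi_t(y,L(x))=\Psi_T(y,y')\sin^2t/\sin^2T$, and $\sin(t+\phi)\sin T-\sin t\sin(T+\phi)=\sin\phi\sin b$.

\begin{definition}
A probability measure $\mu$ on $\RR$ is \emph{admissible} for $(t,b,y,y')$ if it agrees with $L$ on quadratic polynomials, is concentrated on $\{x:\Psi_t(y,x)\ge0,\ \Psi_b(x,y')\ge0\}$, and for all $z\in i\RR$ with $|z|>1$ satisfies
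\begin{equation}\label{sum}
\int\Big(\frac{x\sin(t-\phi)+y\sin\phi}{\sin t}-z\Big)\Big(\frac{x\sin(b-\phi)+y'\sin\phi}{\sin b}-z\Big)\frac{\mu(dx)}{\Psi_\phi(x,z)}=1.
\end{equation}
\end{definition}

The classification rests on the following result.

\begin{proposition}\label{P:sum}
The conditional law of $Y_t$ given $\F_{s,u}$ is almost surely admissible for $(t-s,u-t,Y_s,Y_u)$. The same holds given any smaller $\sigma$-field for which $Y_s,Y_u$ are measurable.
\end{proposition}
\begin{proof}
The second statement follows by averaging, and in the first only \eqref{sum} needs proof. Reversing time if necessary, assume $b=u-t\le T/2$. Then $b+4\phi<\pi$ by \eqref{range}. Let
$$\mathsf A=\sY_{t+\phi}-z,\quad\mathsf B=\sY_{t-\phi}-z,\quad A=\ell_{t,u}(t+\phi)-z,\quad R=A/\Psi_\phi(Y_t,z).$$
For $s\le p<t$ and $\deg P\le2$ define
$$U_p(P)=\E\big(\langle P\mathsf B\rangle_{p,t}R-\langle P\rangle_{p,t}\,\big|\,\F_{p,u}\big),\qquad U_p=U_p(1).$$
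By Lemma \ref{L:words}, $(U_p)$ is a martingale. Identity \eqref{sum} says that $U_s=0$.

By \eqref{a1}, $\mathsf A\mathsf B=\Psi_\phi(\sY_t,z)-\sR\sin^2\phi$. So for $\deg P\le1$,
$$U_p(P\mathsf A)=\E\big(\langle P\rangle_{p,t}A-\langle P\mathsf A\rangle_{p,t}\,\big|\,\F_{p,u}\big)=0,$$
as both terms give $\langle P\mathsf A\rangle_{p,u}$. Also $U_p(\sY_pP)=Y_pU_p(P)$ and $U_p(\sR)=0$. We evaluate $U_p(\sC)$ in two ways: from \eqref{a2}, and by placing the two intervals for $\sC$ in $[p,p']$. For $p<p'<t$ we obtain
\begin{equation}\label{key}
M_{t+\phi-p}(Y_p,z)\,U_p=\E(M_{p,p'}U_{p'}|\F_{p,u}).
\end{equation}

Fix $n$ and work on the event $\{|Y_u|\le n\}$. There $|R|\le C/(1+|Y_t|)$, so $|U_p|\le C_p(1+|Y_p|)$. Hence the essential supremum $\kappa(p)$ of $|U_p|/(1+M_{p,u})$ is finite.

For $z\in i\RR$, $x\in\RR$ and $0<h<\pi/4$ we have $|x^2+z^2-2xz\cos h|\ge x^2+|z|^2\cos2h$. Moreover, $b+4\phi<\pi$ implies $\sin\phi\sin2\phi<\sin(b+2\phi)\sin(b+3\phi)$. So there are $\delta,\varepsilon>0$ such that, when $|z|$ is large,
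$$|M_{t+\phi-p}(x,z)|\ge(1+\varepsilon)\big(1+|M_{u-p+2\phi}(x,x')|\big)$$
for all $t-\delta\le p<t$, $x\in\RR$ and $|x'|\le n$. Since $M_{p,p'}\ge0$, formulas \eqref{key} and \eqref{MM} give $(1+\varepsilon)\kappa(p)\le\kappa(p')$ whenever $t-\delta\le p<p'<t$. We may insert arbitrarily many points between $p$ and $p'$, so $\kappa(p)=0$.

Thus $U_s=0$ on $\{|Y_u|\le n\}$ for large $|z|$. We apply this to countably many $n$ and $z$, and use analyticity of the left side of \eqref{sum} in $z$.
\end{proof}

\begin{lemma}\label{L:lim}
Fix $\phi,T$. A sequence of bridges whose constants $(c,y,y')$ converge has a subsequence that converges in law to a bridge with the limiting constants.
\end{lemma}
\begin{proof}
By \eqref{B}, $\E(Y_t-Y_s)^2\le C|t-s|$ along the sequence, so a diagonal argument gives a subsequence that converges in law. By \eqref{MM} with $s=0$ and $u=T$, the fourth moments of each $Y_t$ stay bounded. Hence \eqref{B}, tested against bounded continuous functions of finitely many coordinates, passes to the limit.
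\end{proof}

\section{Hyperbolic beta integrals}\label{S:int}

Put $\beta=\pi/\phi$, $[u]=2\sin(\beta u/2)$, and
$$d(w,v)=[v+w][v-w]=2(\cos\beta w-\cos\beta v).$$
We write $\equiv$ for congruence modulo $2\phi$, and $\TT=\RR/2\phi\ZZ$.

Let $S$ be the hyperbolic gamma function with periods $2\phi$ and $2\pi$ \cite{R97}. It is meromorphic, real on $\RR$, and satisfies
$$S(u+2\phi)=2\sin(u/2)S(u),\qquad S(u+2\pi)=[u]S(u),\qquad S(u)S(2\pi+2\phi-u)=1.$$
Its poles, listed with multiplicity, are $-2j\phi-2k\pi$ with $j,k\ge0$. It is positive on $(0,2\pi+2\phi)$. As $|\Im u|\to\infty$ in a vertical strip,
\begin{equation}\label{asym}
|S(u)|\asymp\exp\frac{(\Re u-\pi-\phi)|\Im u|}{4\phi}.
\end{equation}
A sign $\pm$ inside $S$ denotes the product over both choices. Define a measure $m$ on $i\RR_+$ by
$$m(dw)=\frac{2\sqrt\beta}{\pi}\sinh\xi\,\sinh\beta\xi\,d\xi,\qquad w=i\xi.$$
We use the hyperbolic Askey--Wilson integral of Ruijsenaars \cite{R03} and Stokman \cite{St}; see also \cite{BRS}. If $\Re g_j>0$ and $\Re\sum g_j<2\pi+2\phi$, then
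\begin{equation}\label{AW}
\int_{i\RR_+}\prod_{j=1}^4S(g_j\pm w)\,m(dw)=\frac{\prod_{j<k}S(g_j+g_k)}{S(g_1+g_2+g_3+g_4)}.
\end{equation}

For the rest of this section $c=1$. Let $g_t(u)=S(t+u)S(t+2\pi-u)$ and
$$k_t(\alpha,w)=\frac{S(t\pm\alpha\pm w)}{S(2t)},\qquad n_t(\alpha,w)=\frac{g_t(w-\alpha)g_t(w+\alpha)}{S(2t)}=k_t(\alpha,w)\,d(\alpha,w-t).$$
Then $n_t$ is even in its first argument, and $n_t(\alpha,w)=n_t(\pi-w,\pi-\alpha)$. With $a=\Re\alpha\in[0,\pi]$, the function $n_t(\alpha,w)$ is finite and non-zero when
\begin{equation}\label{pos}
\max\{a-t,\ a+t-2\phi\}<\Re w\le\min\{\pi,\ 2\pi-a-t\},
\end{equation}
because all arguments of $S$ then have real part in $(0,2\pi+2\phi)$. If in addition $\alpha,w\in\cW$, $a<\pi$ and $\Re w>0$, then $n_t(\alpha,w)>0$, since the non-real factors come in conjugate pairs.

We need the sets
\begin{gather*}
\cC(u)=\{u-2j\phi:\ j\ge0,\ \Re u>2j\phi\},\qquad\cU(u)=i\RR_+\cup\cC(u),\\
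\cB(u)=\{w\equiv u:\ 0<\Re w<\pi\}.
\end{gather*}
On the finite sets $\cC(u)$ and $\cB(u)$ we let $m$ have masses $m_0(w)=2\beta^{-1/2}\sin w$. Put $\hat n_t(w,w')=n_t(w,w')$ if $w\in\cC(w'-t)$, and $\hat n_t(w,w')=0$ otherwise. Put $\hat k_t(\alpha,w)=k_t(\alpha,w)$ if $\Re w=0$, and $\hat k_t(\alpha,w)=\hat n_t(w,\alpha)$ otherwise. In integrals, $f$ stands for $f(\cos w)$, and $L$ is taken with $y=\cos\alpha$, $y'=\cos\alpha'$.

\begin{lemma}\label{L:A}
Let $\deg f\le2$ and $0\le\Re\alpha,\Re\alpha'\le\pi$. Then
\begin{equation}\label{A}
\int_{\cU(\alpha-t)}f\,\hat k_t(\alpha,w)k_b(w,\alpha')\,dm+\int_{\cC(\alpha'-b)}f\,k_t(\alpha,w)n_b(w,\alpha')\,dm=L(f)\,k_T(\alpha,\alpha'),
\end{equation}
provided that all terms are finite and that $\Re\alpha-t$ and $\Re\alpha'-b$ are not in $\{0,2\phi,4\phi,\dots\}$.
\end{lemma}
\begin{proof}
For imaginary $\alpha,\alpha'$, formula \eqref{AW} with parameters $t\pm\alpha$, $b\pm\alpha'$ is the case $f=1$. We have $S(g+2\phi\pm w)=2(\cos w-\cos g)S(g\pm w)$. So adding $2\phi$ to the first parameter, or to the first two, shows that $x-\cos(t+\alpha)$ and $\Psi_t(y,x)$ integrate to
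$$\frac{\sin t}{\sin T}\big(y'-\cos(T+\alpha)\big)k_T\qquad\text{and}\qquad\frac{\sin t\sin(t+\phi)}{\sin T\sin(T+\phi)}\Psi_T(y,y')\,k_T.$$
This agrees with $L$.

For even $H$ we can write
$$\int_{i\RR_+}H(w)k_t(\alpha,w)\,m(dw)=\frac{i\sqrt\beta}{\pi}\int_{i\RR}H(w)\,\frac{n_t(w,\alpha)\sin w\sin\beta w}{d(w,\alpha-t)}\,dw.$$
As $\Re\alpha$ increases, the poles $\pm w$ with $w\in\cC(\alpha-t)$ cross the contour. Each pair contributes $H(w)n_t(w,\alpha)m_0(w)$. So $\int_{\cU(\alpha-t)}H\hat k_t\,dm$ is the meromorphic continuation in $\alpha$. Continuing first in $\alpha$ and then in $\alpha'$ gives \eqref{A}.
\end{proof}

The second integral involves both half-lines and an extra parameter $v$, which we call the \emph{phase}. By the \emph{reflection} we mean the substitution
$$(\alpha,\alpha',t,b,v,w)\mapsto(\pi-\alpha',\ \pi-\alpha,\ b,\ t,\ \pi-T-v,\ \pi-w).$$
It corresponds to replacing $Y_t$ by $-Y_{T-t}$, and it preserves the function
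\begin{equation}\label{N}
N(w)=n_t(\alpha,w)\,n_b(w,\alpha').
\end{equation}
Define the signed measure $\mu^v=\mu^v_++\mu^v_0+\mu^v_-$ as follows:
$$\mu^v_+=\frac{d(\alpha,v)}{d(w,v+t)}\,\hat k_t(\alpha,w)n_b(w,\alpha')\,m\ \text{ on }\cU(\alpha-t),\qquad\mu^v_0=Nm\ \text{ on }\cB(v+t),$$
and $\mu^v_-$ is obtained from $\mu^v_+$ by the reflection. On $\cC(\alpha-t)$ the fraction is read in its reduced form $[v-\alpha]/[v-\alpha+2t]$.

\begin{lemma}\label{L:B}
Let $\alpha,\alpha'\in\cW$ with $a<\pi$, $a'>0$ and $a<a'+T$. Let $v\in\RR$ with $v+t\not\equiv0,\ \pi,\ \alpha-t,\ \alpha'+b$. Then for $\deg f\le2$,
\begin{equation}\label{Bint}
\int f\,d\mu^v=L(f)\,n_T(\alpha,\alpha').
\end{equation}
\end{lemma}
\begin{proof}
Let $C_v(w)=\frac\beta2\cot\frac\beta2(w-t-v)$. We have
\begin{gather*}
d(\alpha,w-t)C_v(w)=d(\alpha,v)C_v(w)+\beta\sin\beta(w-t)+\beta\sin\beta v,\\
C_v(w)-C_v(-w)=-2\beta\sin(\beta w)/d(w,v+t).
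\end{gather*}
Since $k_t(\alpha,w)n_b(w,\alpha')$ is even in $w$, for $w=i\xi$ we get
\begin{equation}\label{even}
\frac1{2\pi}\sum_\pm(Nm_0C_v)(\pm w)\,d\xi=\Big(\frac{d(\alpha,v)}{d(w,v+t)}-\cos\beta t\Big)k_t(\alpha,w)n_b(w,\alpha')\,m(dw).
\end{equation}

First let $a=0$ and $a'=\pi$, so that $N$ is analytic on $0\le\Re w\le\pi$. Take complex $v,v'$ such that $C_v,C_{v'}$ have no poles on the boundary of this strip. The function $fNm_0(C_v-C_{v'})$ is $O(e^{(1+T/\phi-\beta)|\Im w|})$ by \eqref{asym}, so we may integrate it around the strip. By \eqref{even} and its reflection, the residue theorem says that $\int f\,d\mu^v=\int f\,d\mu^{v'}$.

For all but finitely many $t$ we may take $v'=\alpha'-T$. Then $\mu_-^{v'}=0$, and $n_b(w,\alpha')$ vanishes on $\cB(v'+t)\setminus\cC(\alpha'-b)$. So $\int f\,d\mu^{v'}$ is $d(\alpha,\alpha'-T)$ times the left side of \eqref{A}. This proves \eqref{Bint}, the remaining $t$ being covered by continuity.

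By the residue calculation in Lemma \ref{L:A}, the integral for general $\alpha,\alpha'$ is the meromorphic continuation from this case. If a point $\alpha-t-2j\phi$ equals $0$, we pass to the limit. The mass of that point tends to $0$, and the double zero of $m$ at $0$ cancels the double pole of $k_t$. The same applies at $\pi$.
\end{proof}

\section{Constructions of bridges}\label{S:ex}

As in \cite[Section 2]{BW10} and \cite{Bbeta}, we read beta integrals as Chapman--Kolmogorov equations. Suppose we have sets $\cS_t\subset\RR$ with measures $m_t$, where $\cS_0=\{y\}$ and $\cS_T=\{y'\}$. Suppose also that functions $p_{s,t}\ge0$ satisfy $p_{0,T}(y,y')>0$ and
\begin{equation}\label{CK}
\int_{\cS_t}f(x)\,p_{s,t}(x_0,x)\,p_{t,u}(x,x_1)\,m_t(dx)=L(f)\,p_{s,u}(x_0,x_1),\qquad\deg f\le2,
\end{equation}
where $L$ has data $(t-s,u-t,x_0,x_1)$. Then the measures
$$p_{0,t_1}p_{t_1,t_2}\cdots p_{t_n,T}\;m_{t_1}\otimes\dots\otimes m_{t_n}/p_{0,T}$$
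are consistent and define a process that satisfies \eqref{B}. In the three examples below, \eqref{asym} shows that each unbounded tail of $Y_t$ has density of order $|x|^{-2-(\pi-T)/\phi}$. So the fourth moments are finite, although high moments are not.

\begin{example}\label{E:sinh}
Let $c=-1$. Put
$$\tilde k_t(\alpha,w)=[t-\alpha-w]\,k_t(\alpha,w)=\frac{S(t\pm(\alpha-w))\,S(t+\alpha+w)\,S(t+2\pi-\alpha-w)}{S(2t)}.$$
The odd part in $w$ of $[t-\alpha-w][b-\alpha'-w]$ is $-[T-\alpha-\alpha']\sin\beta w$. So for imaginary $\alpha,\alpha'$, formula \eqref{A} gives
$$\frac{\sqrt\beta}{\pi i}\int_{i\RR}f\,\tilde k_t(\alpha,w)\tilde k_b(w,\alpha')\sin w\,dw=L(f)\,\tilde k_T(\alpha,\alpha').$$
Translate $\alpha$, $\alpha'$ and the contour together by $\pi/2$. No pole is met. We have $i\cos(\pi/2+i\xi)=\sinh\xi$, and multiplying $x,y,y'$ by $i$ changes $c=1$ into $c=-1$ in $L$. Thus \eqref{CK} holds with $\cS_t=\RR$, $m_t(dx)=\sqrt\beta\,dx/\pi$ and
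$$p_{s,s+h}(\sinh\xi,\sinh\zeta)=\frac{|S(h+i(\xi-\zeta))\,S(h+\pi+i(\xi+\zeta))|^2}{S(2h)}.$$
\end{example}

In the next two examples $c=1$ and states are described by their angles. Lemmas \ref{L:A} and \ref{L:B} will give \eqref{CK} for all but finitely many $t\in(s,u)$. The remaining $t$ follow by continuity, as at the end of the proof of Lemma \ref{L:B}.

We use the following observation. If $v\equiv\alpha\in(0,\pi)$ and $t\notin\phi\ZZ$, then $\mu_+^v=0$ and $n_t(\alpha,\cdot)=\hat n_t(\alpha,\cdot)$ on $\cB(v+t)$. The reflected statement holds at $\alpha'$. In particular, \eqref{Bint} contains \eqref{CK} for the kernel $\hat n$ and for its time reversal.

\begin{example}\label{E:top}
Let $a+a'<T$. Let $\cS_t$ consist of two parts, $\cU(\alpha-t)$ and $\cC(\alpha'-T+t)$, and let $m_t=m$. The point $\alpha$ is assigned to the first part. The point $\alpha'$ is assigned to the second part if $a'>0$, and to the first otherwise.

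Let $p_{s,t}$ be $\hat k_{t-s}$ within the first part, $k_{t-s}$ from the first part to the second, $\hat n_{t-s}$ within the second, and $0$ otherwise. Then \eqref{CK} follows from \eqref{A} and the observation above.

The kernels are non-negative. For $\hat n$ this is \eqref{pos}. With one imaginary argument, $k$ is a positive multiple of a squared modulus. For real $w\in\cC(\alpha-s)$ and $w'\in\cC(\alpha'-T+t)$ we have $w+w'<t-s$, so $k_{t-s}(w,w')>0$.
\end{example}

\begin{example}\label{E:cross}
Let $a'-a>T$ and $v\in\TT$. Call the left end \emph{free} if $a<\phi$ and $d(\alpha,v)>0$, and \emph{attached} if $a>0$ and $v\equiv a$. Define these terms for the right end by the reflection. Suppose that each end is free or attached.

The set $\cS_t$ has up to three parts, in this order.
\begin{enumerate}
\item If the left end is free, the set $\cU(\alpha-t)$ with $m_t=m/d(\cdot,v+t)$. Within it, $p_{s,t}(w,w')=d(w,v+s)\,\hat k_{t-s}(w,w')$.
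\item The set $\cB(v+t)$ with $m_t=m$. Within it, $p_{s,t}=\hat n_{t-s}$.
\item If the right end is free, the reflection of (1).
\end{enumerate}
An attached end is assigned to part (2). From an earlier part to a later one put $p_{s,t}=n_{t-s}$, and in the opposite direction put $p_{s,t}=0$. If $x_0,x_1$ both lie in part (1), or both in part (3), the factors $d$ cancel and \eqref{CK} is as in Example \ref{E:top}. In the other cases \eqref{CK} is trivial or is \eqref{Bint} with phase $v+s$. By \eqref{pos}, $p_{0,T}=n_T(\alpha,\alpha')>0$.

As before, the signs need checking only at a real point of part (1), or at its reflection. Such a point is $w=a-s$ with $s<a$, and we may take $a<v<2\phi-a$. Then
$$0<v-a+2s<v+a<2\phi,$$
so $d(w,v+s)=[v+a][v-a+2s]>0$. For $w'=v+t+2j\phi\in\cB(v+t)$,
$$n_{t-s}(w,w')=\frac{S(w'+t-a)\,S(w'+t+a-2s)}{S(2t-2s)\,S(v+a+2(j+1)\phi)\,S(v-a+2s+2(j+1)\phi)}.$$
The last two factors of the denominator have the same sign. The numerator is positive, because either $t\ge a$, or $j\ge0$ and $w'>a$. For $w'$ in part (3), positivity follows from \eqref{pos}.
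\end{example}

For $0\le a\le\pi$ let $\Lambda(a)\subset\TT$ be the image of the interval $[a,\max\{a,2\phi-a\}]$. It is the whole circle if $a=0$, an arc if $0<a<\phi$, and a point if $a\ge\phi$. Put
\begin{equation}\label{Lambda}
\Lambda=\{v\in\Lambda(a):\ \pi-T-v\in\Lambda(\pi-a')\}.
\end{equation}

\begin{proposition}\label{P:ex}
A bridge exists in each of the following cases:
\begin{enumerate}
\item[(i)] $c\le0$;
\item[(ii)] $c=1$ and $a+a'\le T$;
\item[(iii)] $c=1$, $a'-a>T$ and $\Lambda\ne\emptyset$.
\end{enumerate}
In case (iii), for each $v\in\Lambda$ there is a bridge law $P^v$ under which, for every $t$, the angle of $Y_t$ almost surely avoids $(\phi,\pi-\phi)\setminus\cB(v+t)$. In case (ii), and in case (iii) with $a'<\phi$, the bridge can be chosen with $Y_t\ge\cos\max\{a,a'\}$.
\end{proposition}
\begin{proof}
The examples have these properties, and the remaining cases follow from Lemma \ref{L:lim}. For $c=0$, rescale Example \ref{E:sinh} and let $c\uparrow0$. In (ii), increase $y$ and $y'$ slightly. In (iii), a left end that is neither free nor attached becomes free when $y$ is slightly increased, and the right end is treated by the reflection. The support properties pass to weak limits.
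\end{proof}

\section{Classification}\label{S:main}

Replacing $Z$ by $-Z$ changes the signs of $\eta$ and $\theta$. So we may assume $\eta\sqrt\tau\ge\theta\sqrt\sigma$, which means that $y\ge y'$. In terms of \eqref{data}, when $c>0$ the numbers $a\le a'$ are the arccosines of $y/\sqrt c$ and $y'/\sqrt c$, each first truncated to $[-1,1]$.

\begin{theorem}\label{T}
Let $|1-\gamma|<2\sqrt{\sigma\tau}<1$ and $\eta\sqrt\tau\ge\theta\sqrt\sigma$. Let $T,\phi,c,a,a'$ be as in Section \ref{S:trig}. Every quadratic harness with parameters $(\eta,\theta,\sigma,\tau,\gamma)$ is a Markov process. Furthermore:
\begin{enumerate}
\item[(i)] If $c\le0$, or if $c>0$ and $a'-a\le T$, then a quadratic harness exists and its law is unique.
\item[(ii)] If $c>0$ and $a'-a>T$, then, through \eqref{ZY}, the map
$$\nu\mapsto\int_\Lambda P^v\,\nu(dv)$$
is a bijection from the probability measures on the set \eqref{Lambda} onto the laws of quadratic harnesses. In particular, a quadratic harness exists if and only if $\Lambda\ne\emptyset$, and it is unique if and only if $\Lambda$ is a single point.
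\end{enumerate}
\end{theorem}

Table \ref{Tab} shows that existence with uniqueness, non-uniqueness and non-existence all occur for every $(\sigma,\tau,\gamma)$ in the theorem.

\begin{table}[hbt]
\begin{tabular}{|l|l|}
\hline
range of $e$ & laws of quadratic harnesses\\ \hline
$0\le e\le\cos(T/2)$ & exactly one\\
$\cos(T/2)<e\le1$ & one for each probability measure on the circle $\TT$\\
$e>1$, $a<\phi$ & one for each probability measure on an intersection of two arcs\\
$e>1$, $a\ge\phi$ & one if $\pi-T-2a\in2\phi\ZZ$, and none otherwise\\ \hline
\end{tabular}
\medskip
\caption{The case $\eta=2e\sqrt\sigma$, $\theta=-2e\sqrt\tau$. For $e>1$ we have $a'=\pi-a$ and $\cos a=e\sin(T/2)/\sqrt{e^2-\cos^2(T/2)}$.\label{Tab}}
\end{table}

\section{Proofs}\label{S:proof}

\subsection{Periodicity Lemma}
Identity \eqref{sum} is a first order difference equation for the Cauchy transform. Equations of this type are familiar for weights of Askey--Wilson type \cite{Ma}. We solve it by Liouville's theorem.

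Fix data $(t,b,y,y')$ and put $z(w)=(e^{-iw}+ce^{iw})/2$. Then
$$\Psi_h(x,z(w))=(x-z(w+h))(x-z(w-h)).$$
In the strip $0<\Re w<\pi$ the number $z(w)$ is not real, unless $c=1$ and $w$ is real. Consider the equation
\begin{equation}\label{hom}
\frac{N(w+\phi)}{N(w-\phi)}=\frac{y-z(w-\phi+t)}{y-z(w+\phi-t)}\cdot\frac{y'-z(w-\phi+b)}{y'-z(w+\phi-b)}.
\end{equation}
Its solutions are built from $g_t$, which satisfies
$$\frac{g_t(u+\phi)}{g_t(u-\phi)}=\frac{\sin\frac12(u-\phi+t)}{\sin\frac12(u+\phi-t)},\qquad|g_t(u)|\asymp e^{(t/\phi-1)|\Im u|/2}.$$
For $c=1$, both \eqref{N} and $n_t(\alpha,w)n_b(\alpha',w)$ solve \eqref{hom} and satisfy
\begin{equation}\label{growth}
|N(w)|\asymp e^{(T/\phi-2)\Im w}\qquad\text{as }\Im w\to+\infty.
\end{equation}

\begin{lemma}\label{L:per}
Let $\rho$ be the difference of two signed measures of mass one that have finite first absolute moments and satisfy \eqref{sum}. Let $G(w)=\int(z(w)-x)^{-1}\rho(dx)$, and let $N$ be a meromorphic solution of \eqref{hom} and \eqref{growth}.
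\begin{enumerate}
\item[(i)] The function $F=G/N$ is $2\phi$-periodic and tends to $0$ as $\Im w\to+\infty$.
\item[(ii)] Suppose that $c=1$, that $N$ is real on $\RR$, and that $N$ has no zeros in some vertical substrip of $0<\Re w<\pi$ of width greater than $2\phi$. Then there is a signed measure $\lambda$ on $\TT$ with $\lambda(\TT)=0$ such that
$$F(w)=-2\beta^{-1/2}\int C_v(w)\,\lambda(dv).$$
On $(0,\pi)$, away from the zeros of $N$, we have $\rho(dw)/(N(w)m_0(w))=\lambda(dw-t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $z=z(w)$ in \eqref{sum} and expand in partial fractions. At the pole $x=z(w\pm\phi)$ the first bracket equals $(y-z(w\pm(\phi-t)))\sin\phi/\sin t$, and similarly for the second. Since $\rho(\RR)=0$, the function $G$ satisfies \eqref{hom} with denominators cleared. This holds first for $w=\pi/2+i\xi$ with $|\xi|$ large and $|z(w)|>1$, and then by analytic continuation. So $F$ is periodic. As $\rho(\RR)=0$, we have $G(w)=O(e^{-2\Im w})$ in closed substrips, and $F\to0$.

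(ii) Let $w_0\in(0,\pi)$ be a point where $1/N$ is analytic. Near $w=u=w_0$ the function
$$\frac1{N(w)(\cos w-\cos u)}+\frac{2\beta^{-1/2}}{N(u)m_0(u)(w-u)}$$
is analytic. So near $w_0$, up to an analytic term, $F$ is $-2\beta^{-1/2}$ times the Cauchy transform of $\rho/(Nm_0)$. By Stieltjes inversion this measure is periodic, which defines $\lambda$. The function $F+2\beta^{-1/2}\int C_v\,d\lambda$ is then entire and bounded, hence constant. As $\Im w\to\pm\infty$ we have $F\to0$ and $C_v\to\mp i\beta/2$. So both the constant and $\lambda(\TT)$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{T}}
Claims \ref{C1}--\ref{C3} determine the admissible measures for arbitrary data. Claims \ref{C4} and \ref{C5} pass from these measures to processes.

\begin{claim}\label{C1}
If $c\le0$ and $t<\phi$, there is at most one admissible measure.
\end{claim}
\begin{proof}
Let $\rho$ be the difference of two such measures. We take for $N$ the product of the following factor and its analog for $(b,y')$:
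$$\begin{cases}
g_t(w-i\xi)\,g_t(w+\pi+i\xi),&c=-1,\ y=\sinh\xi,\\
e^{-i(t/\phi-1)w/2}\,g_t(w-i\xi),&c=0,\ y=e^\xi/2,\\
e^{-i(t/\phi-1)w/2}\,g_t(w+\pi-i\xi),&c=0,\ y=-e^\xi/2,\\
e^{-i(t/\phi-1)w},&c=0,\ y=0.
\end{cases}$$
Then \eqref{hom} and \eqref{growth} hold. In the strip $0<\Re w<\pi$ the factors $g_t$ have no zeros. The zeros of each factor $g_b$ are simple, lie in one class modulo $2\phi$, and miss a point of that class in the strip. So the periodic function $F$ has no poles if $c=0$, and at most one simple pole per period if $c=-1$.

If $c=-1$, then $F\to0$ also as $\Im w\to-\infty$. Hence the residue vanishes and $F=0$. If $c=0$, then $F=O(e^{(1+T/\phi)|\Im w|})=o(e^{\beta|\Im w|})$ as $\Im w\to-\infty$. By periodicity $F$ is bounded, and again $F=0$.
\end{proof}

In Claims \ref{C2} and \ref{C3}, $c=1$. For $a,w\in[0,\pi]$,
\begin{equation}\label{gap}
\Psi_t(\cos a,\cos w)<0\iff|a-t|<w<\min\{a+t,\ 2\pi-a-t\}.
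\end{equation}
It follows that if $|a'-a|\le T$ and $\Psi_T(y,y')>0$, then $a+a'\le T$ or $a+a'\ge2\pi-T$. The map $Y\mapsto-Y$ exchanges these two cases.

\begin{claim}\label{C2}
If $|a'-a|\le T$, there is at most one admissible measure.
\end{claim}
\begin{proof}
We may assume $\Psi_T(y,y')>0$, since otherwise the prescribed variance is not positive. By symmetry, assume $a+a'\le T$ and $a+t\le a'+b$. Take $N(w)=n_t(\alpha,w)n_b(\alpha',w)$.

Suppose first that $a'+b<\pi$. By \eqref{pos}, $N$ has no zeros in the strip
$$\max\{a'+b,\pi-\phi\}-2\phi<\Re w<\pi,$$
and is positive at its real points. The law of $Y_t$ from Proposition \ref{P:ex}(ii) is admissible. It has no mass at these points, as $\max\{a,a'\}<\pi-3\phi$. Subtract it from any admissible measure and apply Lemma \ref{L:per}(ii). Then $\lambda\ge0$ and $\lambda(\TT)=0$, so $G=0$.

Now suppose that $a'+b\ge\pi$, and let $e=2\pi-a'-b$. By \eqref{range}, $e-3\phi$ exceeds both $|a'-b|$ and $a+t$. By \eqref{gap}, admissible measures vanish on $(e-3\phi,e)$. So for the difference of two of them, $G$ is analytic in the strip $e-3\phi<\Re w<e$. The only zeros of $N$ there come from $S(b+2\pi-w+\alpha')$. They are simple and congruent to each other. Thus $F$ has at most one simple pole per period and tends to $0$ at $\pm i\infty$, so $F=0$.
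\end{proof}

\begin{claim}\label{C3}
Let $a'-a>T$ and let $N$ be given by \eqref{N}. To each admissible $\mu$ corresponds a probability measure $\nu$ on $\TT$, which determines $\mu$ and satisfies
\begin{equation}\label{phase}
n_T(\alpha,\alpha')\,\mu(dw)=N(w)m_0(w)\,\nu(dw-t)
\end{equation}
on $(0,\pi)$, away from the zeros of $N$, the set $\cC(\alpha-t)$ and its reflection. If $a\ge\phi$ then $\nu=\delta_a$, and if $a'\le\pi-\phi$ then $\nu=\delta_{a'-T}$. If $\nu=\delta_v$ then $v\in\Lambda$.
\end{claim}
\begin{proof}
Write $n_T=n_T(\alpha,\alpha')>0$, and choose $v_0$ as in Lemma \ref{L:B}. The signed measure $\mu^{v_0}/n_T$ satisfies \eqref{sum}. For $y>1$ and $y'<-1$ this follows from Example \ref{E:cross} and Proposition \ref{P:sum}. The general case follows by the continuation in Lemma \ref{L:B}, which applies equally to the rational integrand in \eqref{sum}.

The function $N$ has no zeros in
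$$\max\{0,a+t-2\phi\}<\Re w<\min\{\pi,a'-b+2\phi\},$$
and this strip is wider than $2\phi$. Apply Lemma \ref{L:per}(ii) to $\rho=\mu-\mu^{v_0}/n_T$ and $N/n_T$, and put $\nu=\lambda+\delta_{v_0}$. This is a signed measure of mass one that determines $\mu$ and satisfies \eqref{phase}. By Stieltjes inversion and \eqref{even}, on $i\RR_+$ we have
\begin{equation}\label{dens}
n_T\,\mu(dw)=k_t(\alpha,w)\,n_b(w,\alpha')\Big(\int\frac{d(\alpha,v)}{d(w,v+t)}\,\nu(dv)\Big)m(dw).
\end{equation}
Here $k_t$, $n_b$ and $d(w,v+t)$ are positive.

Suppose $a>0$. Represent the phases $v\not\equiv a$ by $v\in(a,a+2\phi)$, and put $w_v=v+t-2\phi$. By \eqref{gap} and \eqref{phase}, $\nu$ vanishes where $|a-t|<w_v$. If $w_v=a-t>0$, then $t<\phi$ and $N$ has a simple pole at $w_v$, so $\nu(\{v\})=0$. If $0<w_v<a-t$, then $S(t+w_v-a)$ is the only negative factor of $N(w_v)$. Therefore $\nu$ is concentrated on
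\begin{equation}\label{carrier}
\{a\}\cup\big(a,\ 2\phi-\min\{a,t\}\big]\cup\mathcal N,\qquad\mathcal N=\{v:\ 0<w_v<a-t\},
\end{equation}
and $\nu\le0$ on $\mathcal N$.

We show that $\nu=\delta_a$ when $a>2\phi$. The interval in \eqref{carrier} is then empty, so we may assume $\mathcal N\ne\emptyset$, which forces $t<\phi$. Let $w_1=a-t$. Since $n_t(a,w)=n_t(w,a)[w-t-a]/[a-t-w]$, we have
$$C_v(w_1)\operatorname*{Res}_{w=w_1}n_t(a,w)=n_t(w_1,a)\Big(\frac{[v-a]}{[v-a+2t]}-\cos\beta t\Big).$$
By \eqref{phase}, $C_v(w_1)$ is $|\nu|$-integrable. The limit of $(\cos w-\cos w_1)G(w)$, as $w\to w_1$ vertically, therefore gives
$$n_T\,\mu(\{w_1\})=m_0(w_1)\,n_t(w_1,a)\,n_b(w_1,\alpha')\int\frac{[v-a]}{[v-a+2t]}\,\nu(dv).$$
The factor before the integral is positive. The integrand vanishes at $a$ and is positive on $\mathcal N$, where $\nu\le0$. Since $\mu\ge0$, we get $\nu=\delta_a$.

By the reflection, $\nu$ is also a point mass when $a'<\pi-2\phi$. In the remaining case $a'-a\ge\pi-4\phi>2\phi$. Then the interval
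\begin{equation}\label{window}
\max\{0,\ a-t,\ a+t-2\phi\}<w<\min\{\pi,\ a'+b,\ a'-b+2\phi\}
\end{equation}
is longer than $2\phi$, and $N>0$ on it by \eqref{pos}. So $\nu\ge0$ in all cases.

Consequently, for $a>0$ the measure $\nu$ is concentrated on $\{a\}\cup(a,2\phi)$. On this set $d(a,v)=[v+a][v-a]$ is negative exactly when $v\notin\Lambda(a)$, and it vanishes at $v=a$. Now \eqref{dens} shows that $\nu=\delta_a$ if $a\ge\phi$, and that $\nu=\delta_v$ implies $v\in\Lambda(a)$. The latter is trivial for $a=0$. The reflection gives the remaining assertions.
\end{proof}

For $c=1$, call $x\in\RR$ \emph{high} if $x>\cos\phi$, \emph{low} if $x<-\cos\phi$, and \emph{middle} otherwise. Call two numbers \emph{opposite} if one is high and the other is low. For $c\le0$ no pair is called opposite.

By Claims \ref{C2} and \ref{C3}, for $c=1$ there is at most one admissible measure unless $y,y'$ are opposite. Moreover, if $y,y'$ are both high, then an admissible measure is concentrated on high values. Indeed, if $\Psi_T(y,y')>0$, then by uniqueness it comes from Proposition \ref{P:ex}, possibly after time reversal. If $\Psi_T(y,y')=0$, it is the point mass at $\cos(t\pm a)$, where $|T\pm a|=a'$. The same holds for low values.

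\begin{claim}\label{C4}
Every bridge is Markov. If $y,y'$ are not opposite, there is at most one bridge law.
\end{claim}
\begin{proof}
Take $0=t_0<t_1<\dots<t_n<u\le T$ with steps less than $\phi$, and condition on the process from time $u$ on. By Proposition \ref{P:sum}, the law of $Y_{t_{k+1}}$ given also $Y_{t_1},\dots,Y_{t_k}$ is admissible with ends $Y_{t_k},Y_u$.

Suppose that $c\le0$, or that $Y_u$ is middle, or that $y,Y_u$ are both high or both low. Then almost surely no pair $Y_{t_k},Y_u$ is opposite, so all these conditional laws are uniquely determined. If $y$ is middle, the same holds for steps taken backward from $u$. Thus, on the event that $y,Y_u$ are not opposite, the conditional law of the process before $u$ depends only on $Y_u$ and is the same for all bridges. Taking $u=T$ gives uniqueness.

On this event the past and the future are conditionally independent given $Y_u$. By time reversal, they are also conditionally independent on the event that $Y_u,y'$ are not opposite. Both pairs are opposite only if $y,y'$ are high and $Y_u$ is low, or conversely. This has probability zero.
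\end{proof}

\begin{claim}\label{C5}
Let $c=1$, $a<\phi$ and $a'>\pi-\phi$. For every bridge and $0<t<T$, the measure $\nu$ that corresponds to the law of $Y_t$ is concentrated on $\Lambda$, and it determines the law of the bridge.
\end{claim}
\begin{proof}
The interval
$$J_t=\big(\max\{t,\phi\},\ \pi-\max\{T-t,\phi\}\big)$$
is longer than $2\phi$, consists of middle angles, and lies in \eqref{window}. By \eqref{phase}, the restriction of the law of $Y_t$ to any subinterval longer than $2\phi$ determines $\nu$, and hence that law.

By \eqref{gap}, almost every angle $w\in J_t$ of $Y_t$ satisfies $a+t\le w\le a'-(T-t)$. If $w>a+t$, apply Claim \ref{C3} to the conditional law of $Y_{t/2}$ given $Y_t=\cos w$. It shows that $w-t\in\Lambda(a)$, and this is trivial if $w=a+t$. Together with the reflection, this gives $\nu(\Lambda)=1$.

Now consider two bridges with the same law of $Y_t$. Let $0<s<t$ with $t-s<\pi-3\phi-\max\{T,\phi\}$. Given a middle value of $Y_t$, the law of $Y_s$ is uniquely determined. So the two laws of $(Y_s,Y_t)$ agree on the event that $Y_t$ is middle.

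Consider the angles $w\in J_s$ with $w+t-s<\pi-\phi$. They fill an interval longer than $2\phi$. From such an angle at time $s$, the transition law to time $t$ is uniquely determined. It gives positive mass to the middle angle $w+t-s$. This follows from Claim \ref{C3} if $w<a'-(T-s)$, and from the vanishing of the variance if $w=a'-(T-s)$. Hence the two laws of $Y_s$ agree on this interval, and therefore everywhere. Iterating and using the reflection, we see that the one-dimensional laws agree at all times.

Finally, take any $0<s<u<T$. From a value of $Y_s$ that is not high, the transition law to time $u$ is unique. From a high value, by the first paragraph, it is determined by its restriction to the middle values. These restrictions agree, because the two laws of $(Y_s,Y_u)$ agree when $Y_u$ is middle. So the two Markov processes have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
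By Proposition \ref{P:equiv} it suffices to classify bridges, and $\Psi_T(y,y')>0$. Claim \ref{C4} gives the Markov property.

In case (i), existence follows from Proposition \ref{P:ex}, applied to $Y$ or to $-Y$. The ends are not opposite, because $T<\pi-2\phi$. So Claim \ref{C4} gives uniqueness.

In case (ii), suppose first that the ends are not opposite. Then $\Lambda$ has at most one point, and there is at most one law. If a bridge exists, then $\Lambda\ne\emptyset$ by Claim \ref{C3}. The converse is Proposition \ref{P:ex}.

Suppose now that the ends are opposite. By \eqref{phase} on $J_t$, any bridge with the support property of $P^v$ corresponds to $\nu=\delta_v$. By Claim \ref{C5} its law is unique, and Lemma \ref{L:lim} then shows that $v\mapsto P^v$ is weakly continuous. The formulas for the first two conditional moments are linear in the law. So for every probability measure $\nu$ on $\Lambda$, the mixture $\int P^v\,\nu(dv)$ is a bridge law, and by \eqref{phase} it corresponds to $\nu$. By Claim \ref{C5} there are no other bridge laws.
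\end{proof}

\begin{thebibliography}{99}

\bibitem{Bbeta} W. Bryc, Quadratic harnesses from generalized beta integrals, arXiv:1009.4928.

\bibitem{Bint} W. Bryc, On integrability of quadratic harnesses, arXiv:1110.1135.

\bibitem{BM} W. Bryc and W. Matysiak, Wilson's 6-j laws and stitched Markov processes, arXiv:1109.2539.

\bibitem{BMW} W. Bryc, W. Matysiak and J. Weso{\l}owski, Quadratic harnesses, $q$-commutations, and orthogonal martingale polynomials, \emph{Trans. Amer. Math. Soc.} 359 (2007), 5449--5483.

\bibitem{BW10} W. Bryc and J. Weso{\l}owski, Askey--Wilson polynomials, quadratic harnesses and martingales, \emph{Ann. Probab.} 38 (2010), 1221--1262.

\bibitem{BWbr} W. Bryc and J. Weso{\l}owski, Bridges of quadratic harnesses, arXiv:0903.0150.

\bibitem{BW12} W. Bryc and J. Weso{\l}owski, Stitching pairs of L\'evy processes into harnesses, \emph{Stochastic Process. Appl.} 122 (2012), 2854--2869.

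\bibitem{BW17} W. Bryc and J. Weso{\l}owski, Asymmetric simple exclusion process with open boundaries and quadratic harnesses, arXiv:1511.01163.

\bibitem{BRS} F. J. van de Bult, E. M. Rains and J. V. Stokman, Properties of generalized univariate hypergeometric functions, \emph{Comm. Math. Phys.} 275 (2007), 37--95.

\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, \emph{J. Phys. A} 26 (1993), 1493--1517.

\bibitem{Ma} A. P. Magnus, Associated Askey--Wilson polynomials as Laguerre--Hahn orthogonal polynomials, in \emph{Orthogonal Polynomials and their Applications}, Lecture Notes in Math. 1329, Springer, 1988, 261--278.

\bibitem{R97} S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, \emph{J. Math. Phys.} 38 (1997), 1069--1146.

\bibitem{R03} S. N. M. Ruijsenaars, A generalized hypergeometric function III. Associated Hilbert space transform, \emph{Comm. Math. Phys.} 243 (2003), 413--448.

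\bibitem{St} J. V. Stokman, Hyperbolic beta integrals, \emph{Adv. Math.} 190 (2005), 119--160.

\bibitem{Sz} P. J. Szab{\l}owski, A few remarks on quadratic harnesses, arXiv:1207.1172.

\bibitem{U} M. Uchiyama, Two-species asymmetric simple exclusion process with open boundaries, \emph{Chaos Solitons Fractals} 35 (2008), 398--407.

\end{thebibliography}

\end{document}
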